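# Sharp stability for the free entropy power inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add a remainder term to the free entropy power inequality of Szarek and Voiculescu. The remainder controls the squared logarithmic-energy distance of each summand to the semicircle laws, with an absolute constant. No bound on supports, variances or Fisher information is needed. The exponent and the dependence on the weights are optimal. For two summands of comparable entropy power a matching upper bound holds, so the deficit is determined up to constant factors. We also prove a quantitative inequality for the microstates free entropy of tuples.

## 1. Introduction

Let $\mathcal P$ be the set of probability measures $\mu$ on $\mathbb R$ such that $\int\log(1+|x|)\,d\mu<\infty$ and
$$\Sigma(\mu):=\iint\log|x-y|\,d\mu(x)\,d\mu(y)>-\infty .$$
The free entropy and the free entropy power are
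$$\chi(\mu)=\Sigma(\mu)+\tfrac34+\tfrac12\log2\pi,\qquad N(\mu)=\frac{e^{2\chi(\mu)}}{2\pi e}=e^{2\Sigma(\mu)+1/2}.$$
The standard semicircle law $\sigma$ has density $p(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$. Its dilate $\sigma_t$ of variance $t$ satisfies $N(\sigma_t)=t$.

### Previous results

For compactly supported laws, Szarek and Voiculescu [SV] proved
$$N(\mu\boxplus\nu)\ge N(\mu)+N(\nu).\tag{1}$$

Voiculescu extended (1) to tuples, both for the non-microstates entropy $\chi^*$ [V3] and for the microstates entropy $\chi^\omega$ along an ultrafilter [V4]. The microstates and non-microstates entropies are now known to differ [O, J]. Shlyakhtenko [Sh] proved a leave-one-out version, and Shlyakhtenko and Tao [ST] proved monotonicity along fractional convolution powers. Schultz [Sc] showed that equality in Shlyakhtenko's monotonicity theorem forces semicircularity.

In 2026, Garza-Vargas, Srivastava and Stier [GSS] proved a finite free inequality that implies (1). They, and independently Hashemi and Hyun [HH], found its equality cases.

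These works give inequalities and equality cases. To my knowledge, no bound on the deficit in (1) by a distance to the extremizers was known.

For Shannon's inequality, quantitative stability is known under hypotheses such as a spectral gap [BBN], uniform log-concavity [CFP] or radial symmetry [C]. It fails in general in relative entropy and in quadratic Wasserstein distance [CFP]. A qualitative $L^1$ stability theorem without moment assumptions appeared recently [EGK].

### New results

For $\mu,\nu\in\mathcal P$, the logarithmic-energy distance is given by
$$\|\mu-\nu\|_{\log}^2=-\iint\log|x-y|\,d(\mu-\nu)(x)\,d(\mu-\nu)(y)=\int_0^\infty|\hat\mu(t)-\hat\nu(t)|^2\,\frac{dt}t .$$
The second equality is standard. It follows from $\log|x|=\frac12\int_0^\infty(e^{-t}-e^{-tx^2})\,dt/t$ and Fubini's theorem. Define
$$V(x)=\begin{cases}x^2/2,&|x|\le3,\\ 9/2+9\log(|x|/3),&|x|>3,\end{cases}\qquad 
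\mathcal D(\mu)=\min_{c\in\mathbb R}\int V\Big(\frac{x-c}{\sqrt{N(\mu)}}\Big)\,d\mu(x)-\frac12 .$$
This quantity is finite and affine invariant. We check in Section 2 that
$$\mathcal D(\mu)\ \ge\ \inf_{\sigma'\text{ semicircular}}\|\mu-\sigma'\|_{\log}^2,\tag{2}$$
and that $\mathcal D(\mu)=0$ exactly when $\mu$ is semicircular.

**Theorem 1.** *Let $\mu_1,\dots,\mu_m\in\mathcal P$, and put*
$$\lambda_j=\frac{N(\mu_j)}{\sum_iN(\mu_i)},\qquad \Delta=\log\frac{N(\mu_1\boxplus\dots\boxplus\mu_m)}{N(\mu_1)+\dots+N(\mu_m)} .$$
*Then*
$$\Delta\ \ge\ \frac1{1600}\sum_{j=1}^m\lambda_j(1-\lambda_j)\,\mathcal D(\mu_j).\tag{3}$$
*For $m=2$ the estimate is two-sided:*
$$\frac{\lambda_1\lambda_2}{1600}\big(\mathcal D(\mu_1)+\mathcal D(\mu_2)\big)\ \le\ \Delta\ \le\ 80\big(\mathcal D(\mu_1)+\mathcal D(\mu_2)\big).\tag{4}$$

Inequality (1) is the statement $\Delta\ge0$. We have not optimized the numerical constants.

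The lower bound comes from an explicit strengthening of (1). Let $T_\mu$ be the increasing map that pushes $\sigma$ forward to $\mu$. The *random slope* of $\mu$ is
$$a_\mu=\frac{T_\mu(S)-T_\mu(S')}{S-S'},$$
where $S,S'$ are classically independent with law $\sigma$. Note that
$$\mathbb E\log a_\mu=\Sigma(\mu)-\Sigma(\sigma)=\tfrac12\log N(\mu).\tag{5}$$

**Theorem 2.** *Let $a_1,\dots,a_m$ be classically independent random slopes of $\mu_1,\dots,\mu_m\in\mathcal P$. If $\theta_j>0$ and $\sum\theta_j^2=1$, then*
$$\tfrac12\log N(\mu_1\boxplus\dots\boxplus\mu_m)\ \ge\ \mathbb E\log(\theta_1a_1+\dots+\theta_ma_m).$$

The last result concerns tuples, the setting of the problem in [SV, §3.1]. Fix a free ultrafilter $\omega$ on $\mathbb N$. For a self-adjoint $n$-tuple $X$ in a tracial von Neumann algebra, with covariance matrix $C_X$, put
$$g(X)=\tfrac12\log\det(2\pi e\,C_X),\qquad \mathcal E(X)=g(X)-\chi^\omega(X).$$
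If $\chi^\omega(X)$ is finite, then $C_X>0$ and $\mathcal E(X)\ge0$. Moreover $\mathcal E(X)=0$ exactly for semicircular families, by [V2] and the linear change of variables formula of [V1].

**Theorem 3.** *Let $X,Y$ be freely independent self-adjoint $n$-tuples with finite $\chi^\omega$. Suppose $\|X_i\|,\|Y_i\|\le L$ and $C_X,C_Y\ge vI$, where $v>0$. Then for $0<\lambda<1$,*
$$\chi^\omega(\sqrt\lambda X+\sqrt{1-\lambda}\,Y)\ \ge\ \lambda\chi^\omega(X)+(1-\lambda)\chi^\omega(Y)+\frac{\lambda(1-\lambda)v}{22\,nL^2}\big(\mathcal E(X)+\mathcal E(Y)\big).$$
*In particular, equality holds in $e^{2\chi^\omega(X+Y)/n}\ge e^{2\chi^\omega(X)/n}+e^{2\chi^\omega(Y)/n}$ exactly when $X$ and $Y$ are semicircular families with proportional covariance matrices.*

### Sources of the methods

Theorem 2 combines Rioul's transport proof of Shannon's inequality [R] with the Ahlswede–Winter iteration of the Golden–Thompson inequality [AW]. Rioul's proof was used for classical stability in [CFP, EGK]. Slopes of monotone maps were used for other free inequalities in [LP].

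Theorem 3 uses a quantitative matrix form of the commutator identity behind the equality argument in [Sc]. Courtade [C] exploits rotation invariance in a similar spirit.

## 2. Preliminaries

### The functional $\mathcal D$

Let $V_0(x)=1+2\int\log|x-y|\,d\sigma(y)$. This even function equals $x^2/2$ on $[-2,2]$, and
$$V_0'(x)=x-\sqrt{x^2-4}\le 4/x\qquad(x\ge2).$$
Thus $V_0\le V\le x^2/2$. Also
$$(V-V_0)(3)\ge\int_2^32\sqrt{x-2}\,dx=\tfrac43>\log3,$$
and $(V-V_0)'(x)\ge5/x$ for $x\ge3$. Hence $V(x)-V_0(x)\ge\log|x|$ for $|x|\ge3$.

Expanding the energy gives, for $\rho\in\mathcal P$,
$$\|\rho-\sigma\|_{\log}^2=\int V_0\,d\rho-\tfrac12-\tfrac12\log N(\rho).\tag{6}$$
Let $\mu^*$ be the image of $\mu$ under $x\mapsto(x-c)/\sqrt{N(\mu)}$, where $c$ attains the minimum in $\mathcal D(\mu)$. Then $N(\mu^*)=1$, and (6) gives
$$\mathcal D(\mu)=\|\mu^*-\sigma\|_{\log}^2+\int(V-V_0)\,d\mu^*\ \ge\ \|\mu^*-\sigma\|_{\log}^2+\int_{|x|>3}\log|x|\,d\mu^*.\tag{7}$$
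The energy distance is unchanged when the same affine bijection is applied to both measures. This proves (2) and the assertion following it.

### Free convolution

We use two facts from [BV]. Free convolution is weakly continuous, and the Kolmogorov distance satisfies
$$d_K(\mu\boxplus\nu,\mu'\boxplus\nu')\le d_K(\mu,\mu')+d_K(\nu,\nu').\tag{8}$$
To *clip at $r$* means to apply $x\mapsto\max(-r,\min(x,r))$. This changes a law $\mu$ by at most $\mu(|x|>r)$ in $d_K$. Clipping every summand at $r$, we obtain
$$\rho((mr,\infty)),\ \rho((-\infty,-mr))\ \le\ \sum_j\mu_j(|x|>r),\qquad\rho=\mu_1\boxplus\dots\boxplus\mu_m.\tag{9}$$

Suppose that $\mu_{j,q}\to\mu_j$ weakly as $q\to\infty$, with $\log(1+|x|)$ uniformly integrable. By (9), the same holds for the free convolutions. The kernel $\log|x-y|-\log(1+|x|)-\log(1+|y|)$ is nonpositive and upper semicontinuous. Therefore
$$\limsup_{q\to\infty} N(\mu_{1,q}\boxplus\dots\boxplus\mu_{m,q})\le N(\mu_1\boxplus\dots\boxplus\mu_m).\tag{10}$$

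### Matrices and microstates

Give the $k\times k$ matrices the inner product $\langle A,B\rangle=k\operatorname{Tr}(A^*B)$, with norm $|A|$. The operator norm is $\|A\|$. Let $H_k$ be the real subspace of Hermitian matrices. Volume and differential entropy $h$ on $H_k^n$ refer to this inner product.

A standard Gaussian vector $G\in H_k$ is a GUE matrix with limiting law $\sigma$, and $\mathbb P(\|G\|>3)\le Ce^{-ck}$. Under unitary conjugation, $H_k$ splits into the scalars and the traceless matrices. These are inequivalent, absolutely irreducible representations.

Let $O$ be a neighbourhood of the law of an $n$-tuple $X$, defined by finitely many moments. Let $\Gamma_R(O,k)$ be the set of tuples in $H_k^n$ with operator norms at most $R$ and law in $O$. Then
$$\chi_R^\omega(X)=\inf_O\lim_{k\to\omega}k^{-2}\log\operatorname{vol}\Gamma_R(O,k),\qquad\chi^\omega=\sup_R\chi_R^\omega .$$
Our inner product absorbs the usual term $\frac n2\log k$. Using $\limsup$ instead defines $\chi\ge\chi^\omega$, which for one variable is given by the formula in Section 1 [V1, Prop. 4.5].

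We use two further standard facts.

* If $R>\max_i\|X_i\|$, then $\chi^\omega_R(X)=\chi^\omega(X)$. This is the ultrafilter form of [V1, Prop. 2.4], whose proof compares volumes for each $k$.
* Independent, conjugation-invariant random tuples with bounded operator norms are asymptotically free in probability [V4].

The next lemma is also known; compare Jekel's Appendix B to [ST].

**Lemma 4.** *Let $M^{(k)}\in H_k^n$ be random tuples with densities and with $\mathbb E|M^{(k)}|^2=O(k^2)$. Suppose that, along $\omega$, their moments converge in probability to those of $Z$, and $\mathbb P(\max_i\|M_i^{(k)}\|\le R)\to1$ for some $R$. Then $\lim_\omega k^{-2}h(M^{(k)})\le\chi^\omega(Z)$.*

*Proof.* Fix a neighbourhood $O$ of the law of $Z$. Then $q_k=\mathbb P(M^{(k)}\in\Gamma_R(O,k))\to1$. Condition on this event, and use the Gaussian maximum-entropy bound on its complement:
$$h(M^{(k)})\le\log2+q_k\log\operatorname{vol}\Gamma_R(O,k)+(1-q_k)\frac{nk^2}2\log\frac C{1-q_k}.$$
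Divide by $k^2$, pass to the limit, and take the infimum over $O$. ∎

## 3. Proof of Theorem 2

Assume first that each $T_j=T_{\mu_j}$ extends to a smooth function on $\mathbb R$ whose derivative lies between two positive constants.

**Step 1: change of variables.** Let $G_1,\dots,G_m$ be independent GUE matrices, and put $M=\sum_jT_j(G_j)$. Let $\Psi_j$ be the derivative at $G_j$ of the map $A\mapsto T_j(A)$ on $H_k$. By the Daleckii–Krein formula, $\Psi_j$ is symmetric and its $k^2$ eigenvalues are
$$\frac{T_j(x_\alpha)-T_j(x_\beta)}{x_\alpha-x_\beta},\qquad1\le\alpha,\beta\le k.\tag{11}$$
Here the $x_\alpha$ are the eigenvalues of $G_j$, and the quotient means $T_j'(x_\alpha)$ when $x_\alpha=x_\beta$.

The standard Gaussian $G=\sum\theta_jG_j$ is independent of the family $G_j^\perp=G_j-\theta_jG$. Given this family, $M$ is the image of $G$ under
$$A\mapsto\sum_jT_j(\theta_jA+G_j^\perp).$$
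This map has a uniformly positive definite derivative, so it is a diffeomorphism. Its derivative at $G$ is $\Psi=\sum\theta_j\Psi_j$. Thus
$$h(M)\ge h\big(M\mid(G_j^\perp)_j\big)=\frac{k^2}2\log2\pi e+\mathbb E\operatorname{Tr}\log\Psi,\tag{12}$$
where the trace is that of an operator on $H_k$.

**Step 2: decoupling.** Fix $t>0$. The operator $\mathbb Ee^{-t\theta_j\Psi_j}$ commutes with unitary conjugations. It therefore acts on traceless matrices as a scalar $b_{j,k}(t)\in[0,1]$, and on scalar matrices as another number in $[0,1]$. Taking traces and using (11) and Wigner's theorem, we get
$$b_{j,k}(t)\longrightarrow\mathbb Ee^{-t\theta_ja_j}\qquad(k\to\infty).$$

Let $P_j=\sum_{i\le j}\theta_i\Psi_i$, with $P_0=0$. The Golden–Thompson inequality $\operatorname{Tr}e^{A+B}\le\operatorname{Tr}(e^Ae^B)$ and independence give
$$\mathbb E\operatorname{Tr}e^{-tP_j}\le\operatorname{Tr}\big(\mathbb Ee^{-tP_{j-1}}\;\mathbb Ee^{-t\theta_j\Psi_j}\big)\le b_{j,k}(t)\,\mathbb E\operatorname{Tr}e^{-tP_{j-1}}+1 .$$
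By induction,
$$\limsup_kk^{-2}\,\mathbb E\operatorname{Tr}e^{-t\Psi}\le\mathbb Ee^{-t\sum\theta_ja_j}.$$

Now use $\log x=\int_0^\infty(e^{-t}-e^{-tx})\,dt/t$. The spectrum of $\Psi$ lies in a fixed compact subset of $(0,\infty)$, on which the integrand is uniformly dominated. Fatou's lemma gives
$$\liminf_kk^{-2}\,\mathbb E\operatorname{Tr}\log\Psi\ge\mathbb E\log\sum_j\theta_ja_j .$$
By asymptotic freeness, $M$ satisfies the hypotheses of Lemma 4 with limiting law $\mu_1\boxplus\dots\boxplus\mu_m$. Together with (12), this proves the theorem in the smooth case.

**Step 3: approximation.** In general, fix $\varepsilon\in(0,1)$. Clip $T_j$ at $q$, and extend it to $\mathbb R$ by its limits at $\pm2$. Mollify with a nonnegative kernel so narrow that the change in $L^1(\sigma)$ is at most $1/q$. Finally, add $\varepsilon s$.

The resulting maps satisfy the smoothness assumption. As $q\to\infty$ they converge in $\sigma$-probability to $T_j(s)+\varepsilon s$, and $\log(1+|x|)$ is uniformly integrable for their laws. Their slopes are at least $\varepsilon$. By (10) and Fatou's lemma, the theorem holds for the maps $T_j(s)+\varepsilon s$.

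These maps have slopes $a_j+\varepsilon\ge a_j$. Let $\varepsilon\to0$ and apply (10) once more. ∎

In particular, by (9) and Theorem 2, $\mathcal P$ is closed under $\boxplus$.

## 4. From slopes to the distance from the semicircle

Theorem 2 penalizes a large slope only logarithmically. The following lemma compensates for this: for a bounded monotone map, the total contribution of large slopes is controlled by the probability of moderately large ones.

**Lemma 5.** *Let $T:(-2,2)\to[-3,3]$ be nondecreasing, and let $a(s,t)=\frac{T(s)-T(t)}{s-t}$. Under $\sigma\otimes\sigma$,*
$$\mathbb E(a-24)_+\le200\,\mathbb P(a\ge3).$$

*Proof.* The function $T-T(0)$ is the sum of $T(\max(s,0))-T(0)$ and $T(\min(s,0))-T(0)$. The slopes of these two functions are nonnegative and add up to $a$. By reflection, it suffices to prove
$$\mathbb E(a-12)_+\le100\,\mathbb P(a\ge3)\tag{13}$$
for a nondecreasing $T:\mathbb R\to[0,6]$ that vanishes on $(-\infty,0]$.

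For such a $T$, define
$$\ell(s)=\sup_{t\le s}\Big[\frac{T(s)-T(t)}6-(s-t)\Big]\in[0,1].$$
Then $\ell=0$ on $(-\infty,0]$. For $s>0$ the supremum may be restricted to $t\in[0,s]$. We compare both sides of (13) with
$$\Theta=\frac1\pi\int_0^2\ell(s)\sqrt{2-s+\ell(s)/2}\;p(s)\,ds .$$

*The left side.* For $r>0$, the definition of $\ell$ gives
$$\ell(s)-\ell(s-r)\ge r\Big(\frac{a(s,s-r)}6-1\Big)\ge-r.\tag{14}$$
Put $f_r=(\ell-r)_+$. We claim that
$$\frac r6\big(a(s,s-r)-12\big)_+\le f_r(s)-f_r(s-r)+r\,\mathbf 1_{\{\ell(s-r)>r\}}.\tag{15}$$
The right side is nonnegative. This is clear if $\ell(s-r)\le r$, and it follows from (14) otherwise. The right side is also at least $\ell(s)-r-\ell(s-r)$, which by (14) is at least $r(a(s,s-r)/6-2)$. This proves (15).

Multiply (15) by $p(s)p(s-r)/r$. Integrate in $s$, shifting the variable in the last two terms, and then integrate over $r>0$. Since $a$ is symmetric and $f_r\le\ell\,\mathbf 1_{\{\ell>r\}}$, we obtain
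$$\frac1{12}\mathbb E(a-12)_+\le\int_0^2p(s)\int_0^{\ell(s)}\Big[\ell(s)\frac{|p(s-r)-p(s+r)|}r+p(s+r)\Big]dr\,ds .$$
The function $p^2$ is $\pi^{-2}$-Lipschitz, so $|p(x)-p(y)|\le\sqrt{|x-y|}/\pi$. Also $p(s+r)\le\sqrt{2-s}/\pi$ for $0<s<2$. The inner integral is therefore at most
$$\frac\ell\pi\Big(4\sqrt{\ell/2}+\sqrt{2-s}\Big)\le\frac{\sqrt{17}}\pi\,\ell\sqrt{2-s+\ell/2}.$$
Hence $\mathbb E(a-12)_+\le12\sqrt{17}\,\Theta$.

*The right side.* Fix $s\in(0,2)$ with $\ell=\ell(s)>0$. Choose $t_1\in[0,s]$ with
$$T(s)-T(t_1)\ge6(s-t_1+\ell/2).$$
For $t\in[t_1-\ell,\,t_1-\ell/2]$, monotonicity gives $a(s,t)\ge3$. On this interval $2+t\ge1$ and $2-t\ge2-s+\ell/2$. Its $\sigma$-measure is therefore at least $\frac\ell{4\pi}\sqrt{2-s+\ell/2}$.

Integrating in $s$ and using symmetry, we get $\mathbb P(a\ge3)\ge\Theta/2$. Since $24\sqrt{17}<100$, (13) follows. ∎

Define
$$\kappa(u)=|u|-1+e^{-|u|}.$$
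This function is even and convex, and $\kappa(u)\le e^u-1-u$. Its derivative is concave on $[0,\infty)$ and vanishes at $0$, so $\kappa(2u)\le4\kappa(u)$. By convexity,
$$\kappa(u-u')\le2\kappa(u)+2\kappa(u').\tag{16}$$

**Proposition 6.** *If $\mu\in\mathcal P$ and $N(\mu)=1$, then $\mathcal D(\mu)\le800\,\mathbb E\kappa(\log a_\mu)$.*

*Proof.* Write $w(a)=\kappa(\log a)=b-1-\log b$, where $b=\min(a,1/a)$. We need four elementary bounds.

* **(a)** $w(a)\ge\frac12(1-b)^2=\dfrac{(a-1)^2}{2\max(1,a)^2}$.
* **(b)** $\log a\le10\,w(a)$ for $a\ge5/4$. This holds at $a=5/4$, and $\kappa(u)/u$ increases for $u>0$.
* **(c)** $w(a)\ge2/5$ for $a\ge3$.
* **(d)** $\min(a,24)-1-\log a\le24\,w(a)$.

For (d), the left side equals $w(a)$ when $a\le1$. For $1\le a\le24$, the inequality $(a+1)\log a\ge2(a-1)$ gives $a-1-\log a\le a\,w(a)$. Beyond $24$, the left side decreases and the right side increases.

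Let $T=T_\mu$, let $a(s,t)$ be its slope, and put $K=\mathbb Ew(a)$. By (5), $\mathbb E\log a=0$. Choose $t_0\in(-2,2)$ such that $a_0(s)=a(s,t_0)$ satisfies $\int w(a_0)\,d\sigma\le K$. Translate $\mu$ so that $T(t_0)=t_0$. Then
$$T(s)-s=(a_0(s)-1)(s-t_0).$$
Let $\tilde T$ be $T$ clipped at $3$, and let $\tilde a\le a$ be its slope. We have
$$|\tilde T(s)-s|\le\min(4|a_0-1|,5)\le\frac{9|a_0-1|}{\max(1,a_0)}.$$
So (a) gives
$$\tfrac12\,\mathbb E(\tilde T(S)-S)^2\le81K.\tag{17}$$

If $a_0(s)\le1$, then $T(s)$ lies between $s$ and $t_0$. Otherwise $|T(s)|\le4a_0-2\le3a_0^2$. In particular, $|T(s)|>3$ forces $a_0>5/4$. So (b) gives
$$9\,\mathbb E\log_+(|T(S)|/3)\le180K.\tag{18}$$

Next, $\mathbb E[S\tilde T(S)]=\mathbb E\tilde a$. To see this, integrate $\tilde a$ over $\{|s-t|>\varepsilon\}$ and use $\mathrm{p.v.}\int(s-t)^{-1}d\sigma(t)=s/2$. The truncated integrals converge boundedly because $p$ is Hölder continuous. Now $\mathbb E\log a=0$, Lemma 5, (c) and (d) give
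$$\begin{aligned}\mathbb E[S\tilde T(S)]-1&\le\mathbb E(\tilde a-24)_++\mathbb E\big[\min(a,24)-1-\log a\big]\\&\le200\,\mathbb P(a\ge3)+24K\ \le\ 524K.\end{aligned}\tag{19}$$

Finally, $V(T)=\frac12\tilde T^2+9\log_+(|T|/3)$ and $\mathbb ES^2=1$. Hence $\int V\,d\mu-\frac12$ is the sum of the left sides of (17), (18) and (19), and so is at most $785K$. ∎

## 5. Proof of Theorem 1

**The lower bound.** Dilate all the laws by the same factor so that $N(\mu_j)=\lambda_j$. By (5), their independent slopes can be written as $a_j=\sqrt{\lambda_j}\,e^{u_j}$ with $\mathbb Eu_j=0$. Put $\bar u=\log\sum_j\lambda_je^{u_j}$. Theorem 2 with $\theta_j=\sqrt{\lambda_j}$ gives $\Delta/2\ge\mathbb E\bar u$.

Pointwise, by (16),
$$\begin{aligned}\bar u-\sum_j\lambda_ju_j&=\sum_j\lambda_j\big(e^{u_j-\bar u}-1-(u_j-\bar u)\big)\\&\ge\sum_j\lambda_j\kappa(u_j-\bar u)\ \ge\ \frac14\sum_{i,j}\lambda_i\lambda_j\,\kappa(u_j-u_i).\end{aligned}$$
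For $i\ne j$, independence and Jensen's inequality give $\mathbb E\kappa(u_j-u_i)\ge\mathbb E\kappa(u_j)$. Thus
$$\Delta\ge\frac12\sum_j\lambda_j(1-\lambda_j)\,\mathbb E\kappa(u_j).$$
Proposition 6 now gives (3).

**The upper bound.** Let $X_1,X_2$ be free, with laws $\mu_1^*,\mu_2^*$. Let $\rho$ be the law of $\sqrt{\lambda_1}X_1+\sqrt{\lambda_2}X_2$, so that $\Delta=\log N(\rho)$. Put $\Lambda=\mathcal D(\mu_1)+\mathcal D(\mu_2)$.

Define $\tilde\rho$ in the same way as $\rho$, after clipping each $X_j$ at $3$. It is supported in $[-5,5]$. Let $c$ be its mean. Applying (6) to a translate of $\rho$ gives
$$\frac\Delta2\le\int V_0(x-c)\,d\rho-\frac12.\tag{20}$$
Since $V_0\le x^2/2$ and variances add,
$$\int V_0(x-c)\,d\tilde\rho\le\tfrac12\operatorname{Var}\tilde\rho\le\sum_j\lambda_j\int V\,d\mu_j^*\le\tfrac12+\Lambda.\tag{21}$$
If $F,\tilde F$ are the distribution functions of $\rho,\tilde\rho$, then
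$$\int V_0(x-c)\,d(\rho-\tilde\rho)\le\int|V_0'(x-c)|\,|F(x)-\tilde F(x)|\,dx.\tag{22}$$

By (8) and (7), $|F-\tilde F|\le\sum_j\mu_j^*(|y|>3)\le\Lambda$. So the region $|x|\le10$ contributes at most $2V_0(15)\Lambda\le21\Lambda$ to the right side of (22).

For $|x|>10$ we have $|V_0'(x-c)|\le8/|x|$. Also, (9) gives $|F(x)-\tilde F(x)|\le\sum_j\mu_j^*(|y|>|x|/2)$. By (7), this region contributes at most
$$16\sum_j\int\log_+(|y|/5)\,d\mu_j^*\le16\Lambda .$$
Combining (20), (21) and (22) gives $\Delta\le76\Lambda$. ∎

Theorem 1 also gives stability for Voiculescu's free isoperimetric inequality $N\Phi\ge1$ [V3]. Here $\Phi$ is the free Fisher information, normalized by $\Phi(\sigma)=1$.

**Corollary 7.** *For compactly supported $\mu\in\mathcal P$, we have $N(\mu)\Phi(\mu)\ge1+\mathcal D(\mu)/1600$.*

*Proof.* The free de Bruijn identity and the monotonicity of $\Phi$ under free convolution [V3] give $\log N(\mu\boxplus\sigma_t)\le\log N(\mu)+t\Phi(\mu)$. Writing $N=N(\mu)$, we get from (3) that
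$$t\Phi(\mu)-\log\Big(1+\frac tN\Big)\ge\frac{tN}{(N+t)^2}\,\frac{\mathcal D(\mu)}{1600}.$$
Divide by $t$ and let $t\downarrow0$. ∎

## 6. Proof of Theorem 3

Fix $R>L$, and decrease $v$ slightly so that $C_X,C_Y>vI$. It suffices to prove the inequality with the constant
$$\gamma=\frac{\lambda(1-\lambda)v}{22nR^2}.$$
Since $v\le R^2$, we have $\gamma\le\min(\lambda,1-\lambda)$. All limits in $k$ below are along $\omega$.

**Step 1: matrix models.** Choose a decreasing basis $(O_j)$ of neighbourhoods of the law of $X$. Let $j(k)$ be the largest $j\le k$ such that
$$k^{-2}\log\operatorname{vol}\Gamma_R(O_j,k)>\chi^\omega(X)-1/j .$$
It is defined on a set belonging to $\omega$, and $j(k)\to\infty$. Let $A$ be uniform on $\Gamma_R(O_{j(k)},k)$. Construct $B$ from $Y$ in the same way, independently of $A$.

These tuples are conjugation invariant, their moments converge to those of $X$ and $Y$, and
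$$\lim k^{-2}h(A)\ge\chi^\omega(X),\qquad\lim k^{-2}h(B)\ge\chi^\omega(Y).\tag{23}$$
With independent GUE tuples $G,G'$, put
$$A_t=A+\sqrt t\,G,\qquad B_t=B+\sqrt t\,G',\qquad M_t=\sqrt\lambda A_t+\sqrt{1-\lambda}\,B_t .$$

Let $\xi,\eta,\zeta$ be the scores of $A_t,B_t,M_t$. The score is minus the gradient of the log-density, evaluated at the random point. We use the following classical facts [B]:
$$\xi=t^{-1/2}\,\mathbb E[G\mid A_t],\qquad\frac d{dt}h(A_t)=\tfrac12\mathbb E|\xi|^2,\qquad\zeta=\mathbb E\big[\sqrt\lambda\,\xi+\sqrt{1-\lambda}\,\eta\mid M_t\big].$$
The first two hold likewise for $B_t$ and $M_t$. Define
$$\delta(t)=h(M_t)-\lambda h(A_t)-(1-\lambda)h(B_t),\qquad W=\sqrt\lambda\,\xi+\sqrt{1-\lambda}\,\eta-\zeta .$$
Then $\delta\ge0$ by the Shannon–Stam inequality, and $-\delta'(t)=\frac12\mathbb E|W|^2$.

**Step 2: a commutator identity.** The density of $A_t$ is conjugation invariant. Differentiating this invariance gives $\sum_i[A_{t,i},\xi_i]=0$. The same holds for $(B_t,\eta)$ and $(M_t,\zeta)$. Therefore
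$$\sum_i[M_{t,i},W_i]=\sqrt{\lambda(1-\lambda)}\;Q,\qquad Q:=\sum_i\big([A_{t,i},\eta_i]-[\xi_i,B_{t,i}]\big).\tag{24}$$

We compute $\mathbb E|Q|^2$. Let $d=k^2-1$, and let $(e_\alpha)$ be an orthonormal basis of the traceless Hermitian matrices. For random Hermitian $U,U'$ with conjugation-invariant joint law, Schur's lemma gives
$$\mathbb E\,\langle e_\alpha,U\rangle\langle e_\beta,U'\rangle=(U,U')\,\delta_{\alpha\beta},\qquad(U,U'):=d^{-1}\,\mathbb E\langle U^0,U'^0\rangle,$$
where $U^0$ is the traceless part of $U$. For traceless $H$, the Casimir identity reads $\sum_\alpha|[e_\alpha,H]|^2=2|H|^2$. Hence, for two independent invariant pairs $U,U'$ and $P,P'$,
$$\mathbb E\big\langle[U,P],[U',P']\big\rangle=2d\,(U,U')\,(P,P').$$

Define $n\times n$ matrices $C_A(t)=((A_{t,i},A_{t,j}))_{ij}$ and $J_A(t)=((\xi_i,\xi_j))_{ij}$, and likewise for $B$. Integration by parts gives $(\xi_i,A_{t,j})=(\eta_i,B_{t,j})=\delta_{ij}$. Thus
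$$\mathbb E|Q|^2=2d\big(\operatorname{Tr}(C_AJ_B)+\operatorname{Tr}(J_AC_B)-2n\big).$$

Positivity of the Gram matrix of $(A_t,\xi)$ gives $J_A\ge C_A^{-1}$. Put $I_A=\operatorname{Tr}(J_A-C_A^{-1})$, and define $I_B$ similarly. We have $C_A(t)=C_A(0)+tI$ and $C_A(0)\to C_X$. So $C_A,C_B\ge(v+t)I$ for all $k$ in a set belonging to $\omega$. Since $\operatorname{Tr}(C_AC_B^{-1})+\operatorname{Tr}(C_A^{-1}C_B)\ge2n$, we conclude that
$$\mathbb E|Q|^2\ge2d\,(v+t)(I_A+I_B).\tag{25}$$

**Step 3: entropy production.** Let $\Omega$ be the event that every component of the GUE tuple $\sqrt\lambda G+\sqrt{1-\lambda}\,G'$ has operator norm at most $3$. On $\Omega$,
$$\|M_{t,i}\|^2\le(\sqrt2R+3\sqrt t)^2\le\frac{11R^2}v(v+t).$$
By (24), on $\Omega$ we therefore have
$$\lambda(1-\lambda)|Q|^2\le\frac{44nR^2}v(v+t)\,|W|^2 .$$

The conditional expectation formula for the scores shows that $\mathbb E|Q|^4$ is bounded by a polynomial in $k$, uniformly for $t\in[1/k,k]$. Since $\mathbb P(\Omega^c)$ is exponentially small, so is $\mathbb E[|Q|^2\mathbf 1_{\Omega^c}]$. With (25), this gives
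$$\mathbb E|W|^2\ge\gamma d\,(I_A+I_B)-O(e^{-ck})$$
uniformly on that interval. Integrating, and using $\delta(k)\ge0$, we obtain
$$\delta(1/k)\ge\gamma\,\frac d2\int_{1/k}^k(I_A+I_B)\,dt-o(1).\tag{26}$$

**Step 4: integration.** The scalar parts of the $\xi_i$ contribute at most $n/t$ to $\mathbb E|\xi|^2$. Also $h(A_t)\ge h(\sqrt t\,G)$. Hence
$$\frac d2\int_{1/k}^k\operatorname{Tr}J_A\,dt\ge\frac{nk^2}2\log(2\pi ek)-h(A_{1/k})-n\log k .$$
On the other hand,
$$\int_{1/k}^k\operatorname{Tr}C_A^{-1}\,dt=n\log k-\log\det C_X+o(1).$$
It follows that
$$\frac d2\int_{1/k}^kI_A\,dt\ge k^2g(X)-h(A_{1/k})-o(k^2),$$
and similarly for $B$. Substituting in (26) gives
$$h(M_{1/k})\ge(\lambda-\gamma)h(A_{1/k})+(1-\lambda-\gamma)h(B_{1/k})+\gamma k^2\big(g(X)+g(Y)\big)-o(k^2).$$

The coefficients are nonnegative, and adding independent noise increases entropy. So (23) bounds the right side from below. By asymptotic freeness, Lemma 4 applies to $M_{1/k}$ with $Z=\sqrt\lambda X+\sqrt{1-\lambda}\,Y$. Therefore
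$$\chi^\omega(Z)\ge(\lambda-\gamma)\chi^\omega(X)+(1-\lambda-\gamma)\chi^\omega(Y)+\gamma\big(g(X)+g(Y)\big),$$
which is the required inequality.

**Equality.** Apply the inequality to $X/\sqrt\lambda$ and $Y/\sqrt{1-\lambda}$, with
$$\lambda=\frac{e^{2\chi^\omega(X)/n}}{e^{2\chi^\omega(X)/n}+e^{2\chi^\omega(Y)/n}}.$$
Since $\mathcal E$ is dilation invariant, equality in the entropy power inequality forces $\mathcal E(X)=\mathcal E(Y)=0$. Both tuples are then semicircular. For such tuples, the entropy power inequality is Minkowski's determinant inequality, which is an equality exactly when $C_X$ and $C_Y$ are proportional. ∎

## 7. Sharpness

**The exponent and the weights.** For small $\varepsilon>0$, let $d\mu_\varepsilon=(1+\varepsilon(x^3-2x))\,d\sigma$. Its first three moments are $0,1,\varepsilon$. By (6), $N(\mu_\varepsilon)=e^{-c\varepsilon^2}$ for a constant $c>0$.

The energy distance from $\mu_\varepsilon$ to the set of semicircle laws is at least a constant times $\varepsilon$. Indeed, by its Fourier formula, this distance controls integrals of smooth compactly supported functions. So a semicircle law $\sigma'$ within distance $\varepsilon$ of $\mu_\varepsilon$ is supported in $[-3,3]$ when $\varepsilon$ is small. Its first three moments then differ from those of $\mu_\varepsilon$ by $O(\|\mu_\varepsilon-\sigma'\|_{\log})$. But its third central moment is zero, while that of $\mu_\varepsilon$ is $\varepsilon$.

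Take the pair $(\mu_\varepsilon,\sigma_t)$ with $t\ge1$. Entropy power is at most variance, so
$$\Delta\le\log\frac{1+t}{N(\mu_\varepsilon)+t}=O(\lambda_1\lambda_2\,\varepsilon^2),$$
uniformly in $t$. Thus the power $2$ of the distance in (2) and (3) cannot be lowered, and the order $\lambda_1\lambda_2$ of the coefficient cannot be improved.

**The truncation and the norm bound.** For $r\ge2$, let $\nu_\varepsilon=(1-\varepsilon)\sigma+\varepsilon\sigma_{r^2}$. Both $\log N(\nu_\varepsilon)$ and $\int V\,d\nu_\varepsilon-\frac12$ are $O(\varepsilon\log r)$. Since $|xV'(x)|\le9$, it follows that $\mathcal D(\nu_\varepsilon)=O(\varepsilon\log r)$. By (4), two free copies have deficit $O(\varepsilon\log r)$.

In contrast,
$$\mathcal E(\nu_\varepsilon)=\tfrac12\log\big(1+\varepsilon(r^2-1)\big)+O(\varepsilon\log r),$$
which is of order $\varepsilon r^2$ when $r$ is large and $\varepsilon\le r^{-2}$. So $\mathcal D$ cannot be replaced by the full entropy gap $\mathcal E$ in Theorem 1. Taking $L=2r$ and $v=1$ shows that the factor $L^{-2}$ in Theorem 3 is optimal up to a logarithm, already for $n=1$.
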